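\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,hyperref}

\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\area}{area}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\g}{\gamma}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Shadowing without a variational principle]{Morse's shadowing theorem \\ without a variational principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study path geometries on closed orientable surfaces of genus greater than one. Examples are the geodesics of an arbitrary linear connection and the trajectories of a Gaussian thermostat. We show that every path geometry has a unique multicurve, possibly empty, such that a hyperbolic geodesic is shadowed by a path if and only if it does not cross this multicurve. The shadowing is uniform. The multicurve is empty if the flow has no wandering points, and every multicurve occurs. No assumption is made on curvature, conjugate points or invariant measures.
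\end{abstract}

\maketitle

\section{Introduction and main results}

Let $M$ be a closed oriented surface of genus $>1$ with a hyperbolic background metric $g_h$. We regard its universal cover $X$ as the Poincar\'e disc, with distance $d$ and deck group $\Gamma$. The unit tangent bundles are $SM$ and $SX$, and $J$ is the rotation by $\pi/2$. Unless another structure is named, \emph{geodesic} refers to $g_h$.

A \emph{path geometry} on $M$ is given by a function $\lambda\in C^\infty(SM)$ with $\lambda(-v)=-\lambda(v)$. Its \emph{paths}, in $M$ or in $X$, are the unit speed solutions of
\begin{equation}\label{eq path}
\nabla_{\dot c}\dot c=\lambda(\dot c)\,J\dot c .
\end{equation}
Oddness of $\lambda$ means that a path traversed backwards is again a path. We write $c_v$ for the path with $\dot c_v(0)=v$, and $\phi^sv=\dot c_v(s)$ for the associated flow. After reparametrization, \eqref{eq path} covers the geodesics of all linear connections and of all reversible Finsler metrics. It also covers the Gaussian thermostats
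\begin{equation}\label{eq thermostat}
\nabla^g_{\dot c}\dot c=E-g(E,\dot c)\,\dot c ,\qquad g(\dot c,\dot c)=1,
\end{equation}
where $g$ is a Riemannian metric and $E$ is a vector field. Their trajectories are the geodesics of Weyl connections \cite{wojtkowski1}.

H. M. Morse \cite{morse} proved that, for any Riemannian metric on $M$, every hyperbolic geodesic in $X$ is followed at uniformly bounded distance by a geodesic of that metric. This was extended to non-symmetric metrics by E. M. Zaustinsky \cite{zaustinsky}, to higher dimensions by W. Klingenberg \cite{klingenberg} and M. Gromov \cite{gromov}, and to time-periodic Lagrangians by P. Boyland and C. Gol\'e \cite{boyland}. All these proofs obtain the shadowing curves as minimizers. A general path geometry has no functional to minimize, and its flow may have attractors.

Beyond the variational case, the results known to us need curvature or flatness assumptions. Thermostats satisfying suitable curvature inequalities are Anosov \cite{wojtkowski1,mettler}, and hence orbit equivalent to the hyperbolic geodesic flow \cite{ghys}; for thermostats without conjugate points see \cite{cuesta}. For flat projective structures, S. Choi \cite{choi} showed that $M$ splits along closed geodesics of the structure into convex pieces and annuli. In the singular flat setting, W. Veech showed that a dilation surface can be triangulated by saddle connections unless it contains a cylinder of angle $\geq\pi$, cf.\ \cite{dfg,hooper}. We know of no answer in the literature to the question of what remains of Morse's theorem for an arbitrary path geometry, or even for an arbitrary connection. We answer it completely here.

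A \emph{multicurve} is a finite, possibly empty, set of pairwise disjoint simple closed geodesics in $M$. Two geodesics \emph{cross} if they intersect transversely.

\begin{thm}[Shadowing]\label{thm main}
For every path geometry on $M$ there are a multicurve $\LL$ and constants $D,\kappa$, such that the following holds for all geodesics $\g\subset X$.
\begin{enumerate}
\item If $\g$ crosses no lift of $\LL$, there is an embedded path $c:\R\to X$ at Hausdorff distance $\leq D$ from $\g$, such that
\begin{equation}\label{eq qg}
|s-s'|\leq \kappa\, d(c(s),c(s'))+\kappa\qquad\forall s,s'\in\R .
\end{equation}
If $\g$ is the axis of $\tau\in\Gamma$, then $c$ can be chosen $\tau$-invariant.
\item If $\g$ crosses a lift of $\LL$, then no path converges to $\g(-\infty)$ at one end and to $\g(\infty)$ at the other.
\end{enumerate}
These properties determine $\LL$.
\end{thm}

The next result describes the obstruction and shows that it cannot be reduced.

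\begin{thm}[The multicurve]\label{thm obstruction}
\leavevmode
\begin{enumerate}
\item Each lift of a curve in $\LL$ is at finite Hausdorff distance from a connected subsurface of $X$ which no path can enter and then leave.
\item If $\phi$ has no wandering points, for instance if it preserves a finite measure of full support, then $\LL=\emptyset$.
\item Every multicurve is the multicurve $\LL$ of some Gaussian thermostat.
\end{enumerate}
\end{thm}

By (2), Theorem \ref{thm main} contains the existence of shadowing geodesics in the Riemannian case. Let $\NN\subset SM$ be the compact set of vectors tangent to geodesics that do not cross $\LL$. Gromov's semi-conjugacy \cite{gromov} and E. I. Dinaburg's entropy theorem \cite{dinaburg} take the following form.

\begin{cor}[Semi-conjugacy]\label{cor semi}
There are a compact $\phi$-invariant set $\Lambda\subset SM$ and a continuous surjection $\Lambda\to\NN$ mapping orbits of $\phi$ onto orbits of the hyperbolic geodesic flow. Moreover, $\phi$ has positive topological entropy.
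\end{cor}

\begin{cor}[Closed paths]\label{cor closed}
A non-trivial free homotopy class contains a closed path if and only if its closed geodesic does not cross $\LL$.
\end{cor}

\begin{remark}
Reversibility is needed: for constant $\lambda>1$, all solutions of \eqref{eq path} are circles. The constants $D,\kappa$ come from a compactness argument and are not explicit.
\end{remark}

In the proof, convex hulls take the place of minimizers. We build hulls by inserting short path segments, in the spirit of Birkhoff's curve shortening and of the disc flow of J. Hass and P. Scott \cite{hass}, but we use only inclusions of sets and never a decrease of length. Far from the set generating it, a hull has definite thickness and avoids most of its translates. We deduce that it can only escape along closed geodesics. The principle that a strip of definite width on a closed surface has to close up was used for flat strips by Y. Coud\`ene and B. Schapira \cite{coudene}, and for strips bounded by minimal geodesics by J. P. Schr\"oder \cite[Section 4]{schroeder}. Here it produces the multicurve.

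\medskip
{\bf Structure of this paper.} Section \ref{sec local} collects facts on convexity in small balls. Hulls are introduced in Section \ref{sec hulls}. In Section \ref{sec walls} we define $\LL$ and prove a Morse Lemma for hulls. Theorem \ref{thm main} is proved in Section \ref{sec construction}, and the remaining results in Section \ref{sec consequences}.

\section{Local convexity}\label{sec local}

We write $B(x,r)$ for open balls and $N_r(\cdot)$ for closed neighborhoods with respect to $d$. Along a path, the function $\cosh d(x,\cdot)$ has second derivative at least $\cosh d-\max|\lambda|\sinh d$, so it is strictly convex near $x$. If a very small ball is rescaled to unit size, then the metric and equation \eqref{eq path} become $C^2$-close to the Euclidean metric and the equation of straight lines. This gives the convex neighborhoods of J. H. C. Whitehead \cite{whitehead}. Namely, we can fix $\rho>0$, with $10\rho$ less than the injectivity radius of $M$, such that every open ball $B$ of radius $\leq10\rho$ has the following properties.

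\begin{itemize}
\item Paths meet $B$ in embedded arcs of length $<1$, which end transversely on $\partial B$. We call them \emph{chords}, and we call the half-chords issuing from $p\in B$ the \emph{radii} from $p$.
\item The radii give polar coordinates: $(s,v)\mapsto c_v(s)$ parametrizes $B\setminus\{p\}$ diffeomorphically, with Jacobian $\geq s/2$.
\end{itemize}

Balls of radius $\leq2\rho$ are called \emph{small}. Two points $x,x'$ of a small ball are joined in it by a unique path segment $[x,x']=[x',x]$, which depends continuously on $x,x'$. A subset of a small ball is \emph{convex} if it contains the segment between any two of its points. Distinct chords meet at most once, and then transversely. Hence a chord cuts its ball into two open convex \emph{halves}.

A \emph{half-ball at $p$} is a half of $B(p,\rho/4)$ cut off by a chord through $p$. Set $a=\pi\rho^2/64$. Any family of radii from $p$ in $B(p,\rho/4)$ whose directions have measure $\geq\pi$ covers area $\geq a$. In particular, half-balls have area $\geq a$.

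\begin{lemma}\label{lem convex}
Let $B$ be a small open ball and let $\Omega\subset B$ be convex.
\begin{enumerate}
\item If $\Omega$ is open or compact and $p\in B\setminus\Omega$, then some chord through $p$ misses $\Omega$.
\item The sets $\inte\Omega$ and $\overline\Omega\cap B$ are convex.
\item If $\Omega$ is open and $o\in\Omega$, then in polar coordinates at $o$ the set $\partial\Omega\cap B$ is the graph of a continuous function on an open set of directions. The set $\Omega$ lies on one side of this graph and $B\setminus\overline\Omega$ on the other.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The directions of the radii from $p$ that meet $\Omega$ form a connected set without antipodal pairs. If non-empty, it is an open arc of length $\leq\pi$ or a closed arc of length $<\pi$. So it misses some pair $\pm v$.

(2) The segments from $x$ to a neighborhood of $x'$ cover a neighborhood of each interior point of $[x,x']$. This treats the interior. The closure is convex by continuity of segments.

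(3) Let $x\in\overline\Omega\cap B$. If an interior point $z$ of $[o,x]$ were not in $\Omega$, the chord through $z$ given by (1) would separate $x$ from $\Omega$. Thus $[o,x]\setminus\{x\}\subset\Omega$. It follows that the time at which a radius from $o$ leaves $\Omega$ is both lower and upper semi-continuous, wherever this happens inside $B$.
\end{proof}

A \emph{small continuum} is a compact connected subset $K$ of a closed ball of radius $\rho$. We write $\conv K$ for the smallest compact convex set containing $K$.

\begin{lemma}\label{lem conv}
Let $K\subset\overline{B}(x,\rho)$ be a small continuum and $B^*=B(x,2\rho)$. A point $z\in B^*$ lies in $\conv K$ if and only if every chord of $B^*$ through $z$ meets $K$.
\end{lemma}

\begin{proof}
Let $\hat K$ be the set of points with the latter property. A chord missing $K$ leaves $K$ in one of its halves, as $K$ is connected. Together with Lemma \ref{lem convex} (1), this shows that $\hat K$ is the intersection of all halves of $B^*$ containing $K$. So $\hat K$ is convex. It is closed in $B^*$, since missing $K$ is an open condition on chords. By Lemma \ref{lem convex} (1) it lies in every compact convex set containing $K$. Hence $\hat K=\conv K$.
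\end{proof}

We will use two standard facts of plane topology. The disc and the plane are \emph{unicoherent}: a connected subset with connected complement has connected frontier. Secondly, suppose that a closed connected subset of $X$ contains the point $x$ of an open ball and also a point outside that ball. Then it contains a continuum joining $x$ to the boundary sphere within the closed ball.

\section{Traps and hulls}\label{sec hulls}

\begin{defn}
Let $A\subset F\subset X$ be closed sets. We call $F$ an \emph{$A$-trap} if every compact path segment that misses $A$ and has both endpoints outside $F$ misses $F$. An $\emptyset$-trap is called a \emph{trap}.
\end{defn}

The segments in this definition may be long and may have self-intersections. Thus a path entering an $A$-trap cannot leave it before it has met $A$.

\begin{lemma}\label{lem traps}
The closure of a union of $A$-traps is an $A$-trap, and the components of a trap are traps. Every $A$-trap $F$ has the following properties.
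\begin{enumerate}
\item If $V$ is a component of $X\setminus F$, then $X\setminus V$ is an $A$-trap.
\item If $\Omega$ is convex and misses $A$, then $\Omega\setminus F$ is convex.
\item Near each $p\in F\setminus A$, the set $F$ is a topological surface with boundary. If $B(p,\rho/4)$ misses $A$, then $\inte F$ contains a half-ball at $p$.
\item If $p\in F$ and the component of $p$ in $F\cap B(p,\rho/4)$ misses $A$, then this component has area $\geq a$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $S$ be a union of $A$-traps, and let $\sigma$ be a segment missing $A$ with endpoints outside $\overline S$. All nearby path segments have the same properties, so they miss $S$. They cover a neighborhood of $\sigma$, hence $\sigma$ misses $\overline S$.

If a segment meets a component of a trap and has its endpoints outside this component, then it passes through the complement of the trap both before and afterwards. This is impossible, so components are traps.

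(1) and (2) follow directly from the definition. For (3), apply (2) to a small ball $B$ around $p$ missing $A$, and then Lemma \ref{lem convex} (1), (3) to the open convex set $B\setminus F$.

(4) Suppose that neither of two opposite radii from $p$ lies in $F$. The maximal subsegment of this chord in $F$ through $p$ misses $A$. Extending it slightly at both ends gives a segment through $p$ that misses $A$ and has endpoints outside $F$, a contradiction. Hence the directions of the radii contained in $F$ have measure $\geq\pi$.
\end{proof}

In particular, a non-empty trap is a subsurface of $X$ and is the closure of its interior. If it is connected, so is its interior.

\begin{defn}
A closed set $F\subset X$ is \emph{saturated} if $\conv K\subset F$ for all small continua $K\subset F$. The \emph{hull} $H(A)$ of a closed set $A$ is the intersection of all saturated sets containing $A$.

The sets \emph{derived from $A$} form the smallest family of closed sets that contains $A$ and is stable under
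\begin{itemize}
\item the \emph{moves} $F\mapsto F\cup\conv K$, where $K\subset F$ is a small continuum,
\item taking the closure of the union of a chain (for inclusion).
\end{itemize}
\end{defn}

The hull is saturated and contains every derived set. By Zorn's Lemma there is a maximal derived set, and it is saturated. Hence $H(A)$ is itself derived from $A$.

\begin{lemma}\label{lem derived}
Let $F$ be derived from $A$.
\begin{enumerate}
\item $F$ is an $A$-trap.
\item Each component of $F$ meets $A$ or is unbounded.
\item Let $G$ be an $A'$-trap with $A\cap\inte G=\emptyset$. If $A'=\emptyset$ or $d(F,A')>4\rho$, then $F\cap\inte G=\emptyset$.
\end{enumerate}
\end{lemma}

\begin{proof}
All three statements hold for $F=A$. We check that they are preserved by both operations. For a move, $B^*$ denotes the ball of Lemma \ref{lem conv}.

(1) Chains are covered by Lemma \ref{lem traps}. Let $F$ be an $A$-trap, and let $\sigma$ be a segment missing $A$ with endpoints outside $F\cup\conv K$. Then $\sigma$ misses $F$. Suppose it passes through $z\in\conv K$, and let $e$ be the chord of $B^*$ that it follows there. The set $e\cap\conv K$ is connected and contains no endpoint of $\sigma$, so it lies in $\sigma$. By Lemma \ref{lem conv} it meets $K\subset F$, a contradiction.

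(2) For a move, note that $\conv K$ is connected and meets $F$. For a chain, let $x$ be a limit of points $x_j$ in its members, and let $r>0$. For large $j$, the point $x_j$ is joined to $A\cup\partial B(x,r)$ by a continuum in $\overline B(x,r)$ that lies in a member of the chain. A Hausdorff limit of these continua does the same for $x$.

(3) The distance hypothesis passes to subsets, and missing an open set is preserved by closures of unions. For a move, $B^*$ misses $A'$. So $B^*\setminus G$ is convex, and so is its relative closure $B^*\setminus\inte G$. The latter set contains $K$, hence $\conv K$.
\end{proof}

\begin{lemma}\label{lem filling}
If $F$ is saturated and $V$ is a component of $X\setminus F$, then $X\setminus V$ is saturated.
\end{lemma}

\begin{proof}
Let $K\subset X\setminus V$ be a continuum in a closed ball $\overline B$ of radius $\rho$, and suppose that $z\in V\cap\conv K$. Let $V'$ be the component of $z$ in $V\cap\overline B$, and let $Y$ be the component of $\overline B\setminus V'$ containing $K$. Both $Y$ and $\overline B\setminus Y$ are connected. By unicoherence, the frontier $K'$ of $Y$ in $\overline B$ is a continuum. It lies in the frontier of $V'$ in $\overline B$, hence in $F$.

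Every chord of $B^*$ through $z$ meets $K$. The segment from $z\notin Y$ to such a point of $K\subset Y$ lies in $\overline B$, so it meets $K'$. By Lemma \ref{lem conv} we get $z\in\conv K'\subset F$, a contradiction.
\end{proof}

\section{Walls and the Morse Lemma for hulls}\label{sec walls}

\begin{defn}
A \emph{wall} is a non-empty connected trap $W$ which is invariant under some $\tau\in\Gamma\setminus\{\mathrm{id}\}$ and lies in a bounded neighborhood of the axis of $\tau$. This axis is the \emph{axis of $W$}. A \emph{system of walls} is a $\Gamma$-invariant, possibly empty, family of walls with pairwise disjoint interiors.
\end{defn}

Each wall contains a half-ball, and half-balls embed in $M$. So a system consists of at most $\area(M)/a$ orbits under $\Gamma$. \emph{We fix a system $\WW$ with the maximal number of orbits.} From now on, a wall is a member of $\WW$. Choose $b>0$ such that each wall lies in the interior of the $b$-neighborhood of its axis. The axes form a locally finite family, and each of them carries finitely many walls.

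The interior of a wall $W$ with axis $\alpha$ is connected and invariant under a translation along $\alpha$. So it contains a periodic curve joining the two endpoints of $\alpha$. This has two consequences. First, $W$ separates the two components of $X\setminus\inte N_b(\alpha)$. Secondly, the axes of two walls never cross. Therefore the axes project to a multicurve, and we define $\LL$ to be this multicurve.

The following proposition is the main step. A set is \emph{$g_h$-convex} if it is convex in the sense of hyperbolic geometry.

\begin{prop}[Morse Lemma for hulls]\label{prop morse}
There is $R>0$ with the following property. Let $C\subset X$ be closed and $g_h$-convex, and let $A\subset C$ be closed. Assume that every wall either lies in $C$ or has interior disjoint from $A$. Then $H(A)\subset N_R(C)$.
\end{prop}

\begin{proof}
Suppose that there are such pairs $A_k\subset C_k$ with $H(A_k)\not\subset N_{R_k}(C_k)$ and $R_k\to\infty$. We will construct a system of walls with more orbits than $\WW$.

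\smallskip
\emph{Step 1: a limit trap.} By Zorn's Lemma, choose $F_k$ maximal among the sets derived from $A_k$ that lie in $N_{R_k}(C_k)$. It is not saturated, since it does not contain $H(A_k)$. So some move takes it out of $N_{R_k}(C_k)$, and there is $x_k\in F_k$ with
\[ d(x_k,C_k)\geq R_k-2\rho . \]
After translating by $\Gamma$ and passing to a subsequence, we may assume that $x_k\to x\in X$ and that $F_k$ converges to a closed set $F$ in the Chabauty topology. This means that every point of $F$ is a limit of points $p_k\in F_k$, and that all accumulation points of such sequences lie in $F$. The $g_h$-convex sets $C_k$ leave every compact set, so their Euclidean diameters tend to zero. We may assume that they converge to a point $\xi\in\partial X$.

The set $F$ is a trap. Indeed, let $\sigma$ be a path segment with endpoints outside $F$. For large $k$, all path segments in a fixed neighborhood of $\sigma$ miss $A_k$ and have their endpoints outside $F_k$. By Lemma \ref{lem derived} (1) they miss $F_k$. They cover a neighborhood of $\sigma$, so $\sigma$ misses $F$.

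Let $r>0$. By Lemma \ref{lem derived} (2), for large $k$ the set $F_k$ contains a continuum in $\overline B(x,r)$ joining $x_k$ to $\partial B(x,r)$. Taking limits, we see that the component of $x$ in $F$ is unbounded.

A given wall $W$ is not contained in $C_k$ for large $k$, so $\inte W$ misses $A_k$. By Lemma \ref{lem derived} (3) it misses $F_k$. Hence $F$ misses the interiors of all walls.

\smallskip
\emph{Step 2: if $\tau\in\Gamma$ and $\tau\xi\neq\xi$, then $\inte F\cap\tau\inte F=\emptyset$.} The geodesic segments from $C_k$ to $\tau C_k$ converge to the geodesic from $\xi$ to $\tau\xi$, so they pass through a fixed compact set. Therefore
\[ d(C_k,\tau C_k)\geq2R_k-O(1) . \]
Since $F_k\subset N_{R_k}(C_k)$, both $d(F_k,\tau A_k)$ and $d(\tau F_k,A_k)$ tend to infinity. We apply Lemma \ref{lem derived} (3) to the derived set $\tau F_k$ and the $A_k$-trap $F_k$, and obtain
\begin{equation}\label{eq disjoint}
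\tau F_k\cap\inte F_k=\emptyset\qquad\text{for large }k .
\end{equation}

Suppose that $p\in\inte F\cap\tau\inte F$, and choose $p_k\in F_k$ with $p_k\to p$. For large $k$ the set $\inte F_k$ contains a half-ball $P_k$ at $p_k$. Along a subsequence, the $P_k$ converge to a half-ball $P$ at $p$. Choose $q\in P$ so close to $p$ that $q\in\tau F$. Then $q$ is a limit of points of $\tau F_k$, and these points eventually lie in $P_k$. This contradicts \eqref{eq disjoint}.

\smallskip
\emph{Step 3: periodicity.} Let $\Gamma_\xi$ be the stabilizer of $\xi$. As $F$ is unbounded and contains a half-ball at each of its points, $\inte F$ has infinite area. If $\Gamma_\xi$ were trivial, $\inte F$ would embed in $M$ by Step 2. Hence $\Gamma_\xi$ is an infinite cyclic group of translations along an axis $\alpha$.

The closure $F'$ of $\Gamma_\xi F$ is a trap. The open set $\Gamma_\xi\inte F$ is dense in $F'$ and is disjoint from its translates under $\Gamma\setminus\Gamma_\xi$. So the same disjointness holds for $\inte F'$, and $(\inte F')/\Gamma_\xi$ embeds in $M$. Thus it has finite area and cannot contain infinitely many disjoint half-balls. It follows that $F'/\Gamma_\xi$ is a compact subsurface of the cylinder $X/\Gamma_\xi$.

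Let $W'$ be the component of $x$ in $F'$. It is an unbounded trap in a bounded neighborhood of $\alpha$, and it covers a compact surface in the cylinder. So its stabilizer in $\Gamma_\xi$ is non-trivial, and $W'$ satisfies the definition of a wall. Its distinct $\Gamma$-translates have disjoint interiors. By Step 1, they also miss the interiors of all members of $\WW$. Adding them to $\WW$ contradicts maximality.
\end{proof}

\section{Construction of the shadowing paths}\label{sec construction}

Fix an oriented geodesic $\g$ that crosses no axis of a wall. Let $(t,y)$ be Fermi coordinates along $\g$, where $y$ is the signed distance to $\g$, positive on the left. Both coordinates are $1$-Lipschitz, and the sets $\{y\geq-b\}$ and $\{y\leq b\}$ are $g_h$-convex. Put
\[ D=b+R+1 . \]
All constants in this section are independent of $\g$.

We will take the hull of the left side of $\g$, and then the hull of what is left over on the right. The boundary of the second hull will be convex from both sides, and therefore made of paths.

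\subsection{Two hulls}

A wall is a \emph{left wall} if its axis lies in $\{y\geq0\}$, and a \emph{right wall} otherwise. Left walls lie in $\{y>-b\}$ and right walls in $\{y<b\}$. The axis of a right wall has an endpoint different from $\g(\pm\infty)$, so $y$ is unbounded below on the interior of such a wall.

For a left wall $W$ with axis $\alpha$, let $W^*$ be the complement of the component of $X\setminus W$ that contains $\{y\leq-b\}$. It is a connected trap by Lemma \ref{lem traps} (1). It consists of a part of $N_b(\alpha)$ and of the component of $X\setminus\inte N_b(\alpha)$ facing away from $\{y\leq-b\}$. This component lies in $\{y\geq b\}$.

If $x\in W^*$, then $\alpha$ comes within distance $b$ of the perpendicular from $x$ to $\g$. So the sets $W^*$ form a locally finite family, and
\[ A=\{y\geq b\}\cup\bigcup_{W\text{ left wall}}W^* \]
is a closed subset of $\{y\geq-b\}$. The interior of a right wall is connected, misses all left walls and meets $\{y\leq-b\}$. Hence it misses $A$. Proposition \ref{prop morse} gives
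\[ H(A)\subset\{y>-D\}. \]

Let $V$ be the component of $X\setminus H(A)$ containing $\{y\leq-D\}$, and put
\[ Q=\overline V\subset\{y\leq b\}. \]
The interiors of the left walls miss $Q$. The interiors of the right walls miss $H(A)$ by Lemma \ref{lem derived} (3), so they lie in $V$. Thus all right walls lie in $Q$. Proposition \ref{prop morse} gives
\[ H(Q)\subset\{y<D\}. \]
Finally, let $U$ be the component of $X\setminus H(Q)$ containing $\{y\geq D\}$. Then $\partial U\subset\{|y|\leq D\}$.

\begin{lemma}\label{lem boundary}
The set $\partial U$ is a closed one-dimensional submanifold of $X$ whose components are paths. Its length in any ball of radius $\rho/4$ is bounded by a constant $L$.
\end{lemma}

\begin{proof}
Let $B=B(x,\rho)$, $B'=B(x,\rho/4)$ and $n=\area(B)/a$. Note that each $p\in A$ lies in a connected subset of $A\cap B(p,\rho/4)$ of area $\geq a$. For the traps $W^*$ this is Lemma \ref{lem traps} (3), and $\{y\geq b\}$ is a union of hyperbolic half-planes.

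We first show that the components of $B\setminus Q$ are convex, and that at most $n$ of them meet $B'$. The set $F=X\setminus V$ is a saturated $A$-trap by Lemmas \ref{lem traps} (1), \ref{lem derived} (1) and \ref{lem filling}. A component $\Omega$ of $B\setminus Q$ lies in a component $Z$ of $F\cap\overline B$. Saturation gives $Z=\conv Z$. The convex open set $\inte Z$ misses $Q$, so $\Omega=\inte Z$. Now let $p\in\Omega\cap B'$. By Lemma \ref{lem traps} (4), the component of $p$ in $F\cap B(p,\rho/4)$ has area $\geq a$ or contains a point of $A$. In both cases $\area(Z)\geq a$. The sets $Z$ are pairwise disjoint, which gives the bound.

Since $H(Q)$ is a $Q$-trap, the sets $\Omega'=\Omega\setminus H(Q)$ are convex. The non-empty ones are the components of $B\setminus H(Q)$, and at most $n$ of them meet $B'$. By Lemma \ref{lem convex} (3), $\partial\Omega'\cap B$ is a one-dimensional manifold. Let $K$ be a short arc in it with endpoints $x_1,x_2$. Then $K\subset H(Q)$, and therefore
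\[ [x_1,x_2]\subset\conv K\cap\overline{\Omega'}\subset H(Q)\cap\overline{\Omega'}\subset\partial\Omega' . \]
So $K=[x_1,x_2]$, and $\partial\Omega'\cap B$ is a union of disjoint chords.

Each of these chords cuts off a half of $B$ missing $\Omega'$, and these halves are pairwise disjoint. If the chord meets $B'$, its half contains a half-ball. Hence at most $n$ chords in $\partial\Omega'$ meet $B'$. Chords bounding different sets $\Omega'$ cannot cross, since these sets are disjoint. So such chords are disjoint or equal. As $U\cap B$ is a union of sets $\Omega'$, the set $\partial U$ coincides in $B'$ with a union of at most $n^2$ disjoint chords.
\end{proof}

\subsection{Excluding backtracking}

To obtain \eqref{eq qg}, we must show that $\partial U$ does not run back and forth along $\g$ over long distances.

\begin{defn}
A set $S\subset X$ is \emph{$\ell$-anchored on the left} if each $p\in S$ lies in a connected subset of $S\cap\{|t-t(p)|\leq\ell\}$ that meets $\{y\geq D\}$. Anchoring \emph{on the right} is defined with $\{y\leq-D\}$.
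\end{defn}

The set $A$ is anchored on the left with a uniform constant. Indeed, let $W$ be a left wall with axis $\alpha$. Then $W^*$ is a connected surface, and the stabilizer of $W$ acts cocompactly on $W^*\cap N_b(\alpha)$. So each point of $W^*$ is joined in $W^*$ to $\{y\geq b\}$ by an arc of bounded diameter. The bound is uniform, as there are finitely many orbits of walls and two sides for each. From $\{y\geq b\}$ one continues along a line $t=\mathrm{const}$.

\begin{lemma}\label{lem anchored}
Let $E$ be a closed set with $\{y\geq D\}\subset E$ and $H(E)\subset\{y>-D\}$. Assume that $E$ is $\ell$-anchored on the left, and that every wall either lies in $E$ or has interior disjoint from $E$. Let $V_E$ be the component of $X\setminus H(E)$ containing $\{y\leq-D\}$. Then $V_E$ and $\overline{V_E}$ are $\ell'$-anchored on the right, where $\ell'$ depends only on $\ell,D,R,\rho$.

The same holds with left and right interchanged.
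\end{lemma}

\begin{proof}
Set $\ell_0=D+R+2\rho+1$ and $m=\ell+\ell_0$.

\smallskip
\emph{Step 1: $H(E)$ is $m$-anchored on the left.} Let $p\in H(E)$, and let $Z$ be the component of $p$ in $H(E)\cap\{|t-t(p)|<\ell_0\}$. It suffices to show that $Z$ meets $E$. Suppose it does not. Then $Z\subset\{|y|<D\}$, and $Z$ is open in $H(E)$ by Lemma \ref{lem traps} (3). By the hypothesis on $E$ and Lemma \ref{lem derived} (3), $Z$ misses the interiors of all walls. So do the closed sets
\[ S_\pm=\overline Z\cap\{\pm(t-t(p))\geq\ell_0-2\rho\}. \]
They lie in the closed balls of radius $D+2\rho$ around $\g(t(p)\pm\ell_0)$. Applying Proposition \ref{prop morse} to these balls gives
\[ H(S_\pm)\subset\{\pm(t-t(p))\geq1\}. \]
Hence $T=H(S_+)\cup H(S_-)$ is a disjoint union. It is therefore saturated, and $p\notin T$.

The set $F=H(E)\setminus(Z\setminus T)$ is closed, contains $E$ and misses $p$. We claim that it is saturated, which contradicts the definition of $H(E)$. Let $K\subset F$ be a small continuum. Then $\conv K\subset H(E)$. Suppose that $\conv K$ contains a point $z\in Z\setminus T$. Since $z\notin S_\pm$, we have $|t(z)-t(p)|<\ell_0-2\rho$. The set $\conv K$ is connected and has diameter $\leq2\rho$, so it lies in $Z$. But then $K\subset Z\cap F\subset T$, and hence $z\in\conv K\subset T$. This is a contradiction, and the claim follows.

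\smallskip
\emph{Step 2: the complement.} Let $p\in V_E$. Follow an arc in $V_E$ from $p$ until it reaches $\{y\leq-D\}$ or $|t-t(p)|=2m+2$. In the first case we are done. In the second case it contains a subarc $\sigma$ that lies in a slab $O=\{|t-t_1|\leq m+1\}$ and joins the two sides of $O$.

Let $q$ be the point of $\sigma\cap\{t=t_1\}$ with least $y$. In $O$, the arc $\sigma$ separates the ray $\{t=t_1,\ y<y(q)\}$ from $\{y\geq D\}$. Since $\sigma$ misses $H(E)$, Step 1 shows that this ray misses $H(E)$. Following the arc to $q$ and then the ray, we join $p$ to $\{y\leq-D\}$ inside $V_E\cap\{|t-t(p)|\leq2m+2\}$.

Thus $\ell'=2m+2$ works for $V_E$. For points of $\overline{V_E}$, take Hausdorff limits of these arcs, stopped on reaching $\{y\leq-D\}$.
\end{proof}

\subsection{Proof of Theorem \ref{thm main}}

\begin{proof}[Proof of (1)]
Applying Lemma \ref{lem anchored} to $A$ shows that $Q$ is anchored on the right. Applying it to $Q$ shows that $U$ is $\ell$-anchored on the left, for a uniform $\ell$. Put $w=2\ell+2$.

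We claim that no slab $\{|t-t_1|\leq w/2\}$ contains two disjoint arcs of $\partial U$ joining its two sides. Otherwise, after passing to subarcs, one of them would separate the other from $\{y\geq D\}$ in the slab. The latter arc meets $\{t=t_1\}$, and the points of $U$ near this intersection would not be $\ell$-anchored on the left.

Let $V_1$ be the component of $X\setminus\overline U$ containing $\{y<-D\}$. Its complement is connected, so $\partial V_1$ is connected by unicoherence. It lies in $\partial U$ and meets every line $t=\mathrm{const}$. By Lemma \ref{lem boundary}, the component of $\partial U$ containing it is a properly embedded path $c:\R\to\{|y|\leq D\}$. Since $t\circ c$ is proper and onto, we can orient $c$ so that $t(c(s))\to\pm\infty$ as $s\to\pm\infty$. The Hausdorff distance from $c$ to $\g$ is at most $D$.

The claim gives $t(c(s'))\geq t(c(s))-w$ whenever $s<s'$. Therefore
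\[ c[s,s']\subset\{\,t(c(s))-w\leq t\leq t(c(s'))+w,\ |y|\leq D\,\}. \]
This set is covered by at most $\mathrm{const}\cdot(d(c(s),c(s'))+1)$ balls of radius $\rho/4$. As $c$ is injective, Lemma \ref{lem boundary} yields \eqref{eq qg}.

If $\g$ is the axis of $\tau$, then $A,Q,U$ and $V_1$ are $\tau$-invariant, and so is $c$.
\end{proof}

\begin{proof}[Proof of (2) and of uniqueness]
Let $\g$ cross the axis $\alpha$ of a wall $W$. A path joining the endpoints of $\g$ meets both components of $X\setminus N_b(\alpha)$. So it contains a segment that meets $W$ and has its endpoints outside $W$. This is impossible, since $W$ is a trap.

For uniqueness, it suffices to show that a multicurve is determined by the closed geodesics that do not cross it. Let $\LL,\LL'$ be multicurves and $\beta\in\LL'\setminus\LL$. If $\beta$ crosses $\LL$, then $\beta$ itself distinguishes them. Otherwise $\beta$ is non-peripheral in a component of $M\setminus\LL$, and some closed geodesic in this component crosses $\beta$.
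\end{proof}

\section{Consequences and examples}\label{sec consequences}

\begin{proof}[Proof of Corollary \ref{cor closed}]
The $\tau$-invariant path in Theorem \ref{thm main} (1) projects to a closed path in the class of $\tau$. Conversely, a closed path in this class has a lift joining the endpoints of the axis of $\tau$, so Theorem \ref{thm main} (2) applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor semi}]
We use the averaging argument of \cite{gromov}. Let $\Lambda$ be the set of vectors whose lifted paths satisfy \eqref{eq qg}. It is compact and invariant. We work equivariantly in $SX$.

By the stability of quasi-geodesics \cite[III.H.1.7]{bh}, each $v\in\Lambda$ determines an oriented geodesic $\g_v$ at uniformly bounded distance from $c_v$. It depends continuously on $v$. By Theorem \ref{thm main} and reversibility, the $\g_v$ are exactly the oriented geodesics that cross no lift of $\LL$.

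Let $P(v)$ be the unit tangent vector of $\g_v$ at the point nearest to $c_v(0)$, and let $\psi$ be the hyperbolic geodesic flow. Then $P(\phi^sv)=\psi^{\beta(v,s)}P(v)$ for a continuous cocycle $\beta$. By \eqref{eq qg} there is $T>0$ with $\beta(\cdot,T)\geq1$. Put
\[ \Psi(v)=\psi^{u(v)}P(v),\qquad u(v)=\frac1T\int_0^T\beta(v,r)\,dr . \]
The cocycle identity gives
\[ \Psi(\phi^sv)=\psi^{\theta(v,s)}\Psi(v),\qquad\theta(v,s)=\frac1T\int_0^s\beta(\phi^rv,T)\,dr . \]
Hence $\Psi:\Lambda\to\NN$ is continuous and onto, and it exhibits $\psi|_\NN$ as a factor of a time change of $\phi|_\Lambda$.

The set $\NN$ contains all geodesics that stay in the closure of a component of $M\setminus\LL$. Such a component has negative Euler characteristic, so $\psi|_\NN$ has positive topological entropy. For flows without fixed points, positivity of topological entropy is preserved by time changes \cite{ohno}.
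\end{proof}

\begin{proof}[Proof of Theorem \ref{thm obstruction}]
(1) The walls are such subsurfaces.

(2) Suppose that there is a wall $W$. The set
\[ \UU=\{v\in SX:\ c_v(0)\notin W,\ c_v(s)\in\inte W\text{ for some }s\in(0,1)\} \]
is open. It is non-empty, since a small ball centered on $\partial W$ contains points of both $\inte W$ and $X\setminus W$. For $v\in\UU$ we have $c_v[1,\infty)\subset W$.

Suppose that $\phi^Tv\in\tau\UU$ for some $v\in\UU$, $T\geq1$ and $\tau\in\Gamma$. Then $W$ meets $\inte\tau W$, so $\tau W=W$. But $c_v(T)$ lies in $W$ and not in $\tau W$, a contradiction. Thus $\UU$ projects to a wandering open set in $SM$.

(3) We localize the constant field on a flat torus from \cite[Example 1.2]{wojtkowski2}. Given a multicurve $\LL_0$, choose a metric $g$ for which its curves have disjoint flat collars $\R/\Z\times[-1,1]$, with coordinates $(x,y)$. Let $E=f(y)\partial_x$ in the collars and $E=0$ elsewhere, where $f$ is smooth, supported in $(-1,1)$, and $\int f\geq\pi$. For $\dot c=(\cos\theta,\sin\theta)$, equation \eqref{eq thermostat} reads
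\[ \dot y=\sin\theta,\qquad\dot\theta=-f(y)\sin\theta . \]
The horizontal circles are trajectories. So a trajectory passing through a collar from $y=-1$ to $y=1$ has $\theta\in(0,\pi)$ throughout. But then $\theta$ decreases by $\int f\geq\pi$, which is impossible. By reversibility, no trajectory passes through in the other direction either. Hence a class whose closed geodesic crosses $\LL_0$ contains no closed path.

Every other non-trivial class has a representative outside the open collars. This region has $g$-geodesic boundary, so a $g$-shortest representative in it is a closed $g$-geodesic. It is a closed path, because $E$ vanishes there. Corollary \ref{cor closed} and the uniqueness argument in the proof of Theorem \ref{thm main} give $\LL=\LL_0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{boyland} P. Boyland, C. Gol\'e, \emph{Lagrangian systems on hyperbolic manifolds}, Ergodic Theory Dynam. Systems 19 (1999), 1157--1173.

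\bibitem{bh} M. Bridson, A. Haefliger, \emph{Metric spaces of non-positive curvature}, Springer, 1999.

\bibitem{choi} S. Choi, \emph{Convex decompositions of real projective surfaces I, II}, J. Differential Geom. 40 (1994), 165--208, 239--283.

\bibitem{coudene} Y. Coud\`ene, B. Schapira, \emph{Generic measures for geodesic flows on nonpositively curved manifolds}, J. \'Ec. polytech. Math. 1 (2014), 387--408.

\bibitem{dinaburg} E. I. Dinaburg, \emph{On the relations among various entropy characteristics of dynamical systems}, Math. USSR Izv. 5 (1971), 337--378.

\bibitem{dfg} E. Duryev, C. Fougeron, S. Ghazouani, \emph{Dilation surfaces and their Veech groups}, J. Mod. Dyn. 14 (2019), 121--151.

\bibitem{cuesta} J. Echevarr\'ia Cuesta, J. Marshall Reber, \emph{Thermostats without conjugate points}, arXiv:2501.01923.

\bibitem{ghys} \'E. Ghys, \emph{Flots d'Anosov sur les 3-vari\'et\'es fibr\'ees en cercles}, Ergodic Theory Dynam. Systems 4 (1984), 67--80.

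\bibitem{gromov} M. Gromov, \emph{Three remarks on geodesic dynamics and fundamental group}, Enseign. Math. 46 (2000), 391--402.

\bibitem{hass} J. Hass, P. Scott, \emph{Shortening curves on surfaces}, Topology 33 (1994), 25--43.

\bibitem{hooper} W. P. Hooper, F. Valdez, B. Weiss, \emph{Stellar foliation structures on surfaces}, arXiv:2301.03727.

\bibitem{klingenberg} W. Klingenberg, \emph{Geod\"atischer Fluss auf Mannigfaltigkeiten vom hyperbolischen Typ}, Invent. Math. 14 (1971), 63--82.

\bibitem{mettler} T. Mettler, G. P. Paternain, \emph{Holomorphic differentials, thermostats and Anosov flows}, Math. Ann. 373 (2019), 553--580.

\bibitem{morse} H. M. Morse, \emph{A fundamental class of geodesics on any closed surface of genus greater than one}, Trans. Amer. Math. Soc. 26 (1924), 25--60.

\bibitem{ohno} T. Ohno, \emph{A weak equivalence and topological entropy}, Publ. Res. Inst. Math. Sci. 16 (1980), 289--298.

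\bibitem{schroeder} J. P. Schr\"oder, \emph{Minimal rays on surfaces of genus greater than one}, arXiv:1404.0573.

\bibitem{whitehead} J. H. C. Whitehead, \emph{Convex regions in the geometry of paths}, Quart. J. Math. 3 (1932), 33--42; Addendum, 4 (1933), 226--227.

\bibitem{wojtkowski1} M. P. Wojtkowski, \emph{W-flows on Weyl manifolds and Gaussian thermostats}, J. Math. Pures Appl. 79 (2000), 953--974.

\bibitem{wojtkowski2} M. P. Wojtkowski, \emph{Weyl manifolds and Gaussian thermostats}, Proc. ICM (Beijing, 2002), Vol. III, 511--523.

\bibitem{zaustinsky} E. M. Zaustinsky, \emph{Extremals on compact $E$-surfaces}, Trans. Amer. Math. Soc. 102 (1962), 433--445.

\end{thebibliography}

\end{document}
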